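\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OMN}{\mathrm{OMN}}
\newcommand{\LPO}{\mathrm{LP}^{\mathrm{ON}}}
\newcommand{\LPM}{\mathrm{LP}^{\mathrm{OMN}}}
\newcommand{\LPP}{\mathrm{LP}^{+}}

\title{Dynamic Matching with Abandonment:\\ Beyond One Half via Labeled Priority Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic dynamic matching with abandonment, agents arrive at random, leave without warning, and can be paired for type-dependent rewards. \citet{anns} recently gave a polynomial-time static priority policy that earns half of the omniscient benchmark, which is optimal. They asked whether more than half of the optimal \emph{online} policy can be guaranteed. We show that it can. On every instance, one polynomial-time policy earns at least $0.615$ of the optimal online policy and also half of the omniscient benchmark. For stationary bipartite matching we raise $0.615$ to $0.68$, improving the previous guarantee of $1-1/e+\delta\approx0.632$.

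Our policies attach a random label to each agent and match greedily using one value per label. Static priorities without labels cannot beat one half. The analysis rests on an availability bound that holds for every ordering of the labels. Choosing the order well lets a small group of protected agents keep a type available while most of that type is being matched.
\end{abstract}

\section{Introduction}

A kidney exchange, a housing program and a ride-sharing platform all hold a pool of participants who may leave at any moment. Each match yields a reward now and removes two participants who might have been more useful later. The model of \citet{collina} and \citet{aouad} isolates this tradeoff. Agents of finitely many types arrive in Poisson streams and abandon after exponential times, and the planner maximizes the long-run reward from pairwise matches. Any two types may be compatible and every agent may wait. In the special case of \emph{stationary bipartite matching}, one side waits and the other must be served on arrival.

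\subsection{Benchmarks and State of the Art}

The \emph{omniscient} benchmark $\OMN$ knows all arrivals and departures in advance. No online policy guarantees more than $\frac12\OMN$ \citep{kessel}. After the guarantees of \citet{collina}, \citet{li} and \citet{patel}, \citet{anns} attained this bound on all instances with a static priority policy.

The \emph{optimal online} benchmark $\OPT$ has the planner's information and unlimited computing power. Its value admits no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$ \citep{yan}, although schemes exist in structured cases such as a single waiting type \citep{adaptive}. For stationary bipartite matching, \citet{aouad} obtained $(1-1/e)\OPT$, and \citet{amani} improved this by a small constant $\delta$. Once all agents may wait, the best guarantee we know of is the $\frac12$ inherited from the omniscient benchmark. Improving it is the first open problem of \citet{anns}:

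\begin{quote}\emph{Can an efficient policy beat one half of the optimal online policy in every market?}\end{quote}

\subsection{Main Results}

A \emph{labeled priority policy} gives each agent a random label, independently of the state of the market, and gives each label a value. An arriving agent is matched to the waiting agent for which the reward minus the two values is largest, provided this quantity is positive. Write $V(\pi)$ for the long-run average reward of a policy $\pi$.

\begin{theorem}\label{thm:general}
For every instance, one can compute in polynomial time a labeled priority policy $\pi$, whose labels are fixed at arrival, such that
\[V(\pi)\ge\max\{\tfrac12\OMN,\ 0.615\,\OPT\}.\]
\end{theorem}

\begin{theorem}\label{thm:bip}
For every stationary bipartite instance, one can compute in polynomial time a labeled priority policy $\pi$, whose labels may change as agents wait, such that
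\[V(\pi)\ge\max\{\tfrac12\OMN,\ 0.68\,\OPT\}.\]
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Previous guarantee against $\OPT$ & This paper\\
\midrule
General & $\frac12$ \citep{anns} & $0.615$\\
Two-sided, both sides wait & $\frac12$ \citep{anns} & $0.615$\\
Stationary bipartite & $1-1/e+\delta$ \citep{amani} & $0.68$\\
\bottomrule
\end{tabular}
\caption{Each new policy also keeps the optimal guarantee of $\frac12$ against $\OMN$.}
\end{table}

The policy of Theorem~\ref{thm:general} is a static priority policy on a random refinement of the types. Without the refinement, static priorities cannot guarantee more than $\frac12\OPT$ (Proposition~\ref{prop:static}).

We do not claim that either constant is optimal. Theorem~\ref{thm:general} is proved against a linear program for which no policy can guarantee more than $1-1/e$. We were unable to close the remaining gap of about $0.017$.

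\subsection{Summary of the Techniques}

We build on two ideas of \citet{anns}. One is that deleting a waiting agent from the history of a priority policy affects nobody else, which yields a Poisson comparison. The other is that values solving a suitable fixed-point equation certify the reward of the policy they define.

\medskip\noindent\textbf{An ordered availability bound.} The bound of \citet{anns} shares the probability that a set is nonempty among its members symmetrically. We credit each label with its marginal contribution in a fixed order. Every order then has its own fixed point and its own certificate.

\medskip\noindent\textbf{Plans.} A plan specifies how often each label is available and how often each pair of labels is matched. If labels are sorted by planned availability, the certificate is at least the value of the plan. The policy does not have to follow the plan. The problem thus becomes one of splitting a linear programming solution among labels.

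\medskip\noindent\textbf{Protection and aging.} In a general market, a type may be scarce because it is matched while waiting or because it is matched on arrival. We handle the first cause with a continuum of ranks, in the spirit of Ranking \citep{kvv,djk}. We handle the second by planning no matches on arrival for a fraction of each type. In the bipartite case, letting labels change with age reproduces the performance of a single queue with abandonment.

\subsection{Organization}

Section~\ref{sec:prelim} gives the model and relaxations, and Section~\ref{sec:labels} develops the method. Sections~\ref{sec:general} and~\ref{sec:bip} prove the two theorems. The appendices contain further related work, the remaining proofs and an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notation}

Agents of type $i\in\mathcal T$ arrive at Poisson rate $\lambda_i>0$ and have exponential sojourn times of rate $\mu_i>0$, all independently. An agent is \emph{present} until its sojourn time ends, and \emph{available} while it is present and unmatched. Matching an available type-$i$ agent to an available type-$j$ agent who arrived later earns $r_{ij}\ge0$. Put $\rho_i=\lambda_i/\mu_i$ and $\rho(S)=\sum_{i\in S}\rho_i$. The market starts empty.

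An online policy may randomize and may match at any time, but it sees only the past. $V(\pi)$ is the lower limit of its expected reward per unit time, and $\OPT=\sup_\pi V(\pi)$. $\OMN$ is the upper limit of the expected reward per unit time of the best matching in hindsight.

An instance is \emph{stationary bipartite} if $\mathcal T$ splits into $I$ and $J$ with $r_{ij}=0$ unless $i\in I$ and $j\in J$. Our policies never use a waiting agent from $J$. Their guarantees therefore also hold when such agents leave immediately, which can only lower the benchmarks.

We follow the arithmetic convention of \citet{anns}: the input is rational, and values of elementary functions are treated as exactly computable numbers of polynomial encoding length. Throughout, $\eps=10^{-4}$.

\subsection{Linear Programming Relaxations}

Consider maximizing $\sum_{i,j}r_{ij}x_{ij}$ over $x,n\ge0$ subject to some of the constraints
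\begin{align}
\mu_jn_j+\sum_i x_{ij}+\sum_i x_{ji}&=\lambda_j&&\forall j,\label{eq:bal}\\
x_{ij}&\le\lambda_jn_i&&\forall i,j,\label{eq:onl}\\
\sum_{i\in S}x_{ij}&\le\lambda_j\big(1-e^{-\rho(S)}\big)&&\forall j,\ S\subseteq\mathcal T.\label{eq:pres}
\end{align}
Let $\LPM$ be the value under \eqref{eq:bal} and \eqref{eq:pres}. Let $\LPO$ be the value under \eqref{eq:bal} and \eqref{eq:onl}, the relaxation of \citet{aouad}. Let $\LPP$ be the value under all three, as in \citet{amani}. All can be solved in polynomial time, since \eqref{eq:pres} is separated by submodular minimization \citep{gls}.

\citet[Proposition~2.3 and its proof]{anns} show that the expected match rates of any policy over any horizon satisfy \eqref{eq:pres}, and that $\OMN\le\LPM$. We also need the following standard bound.

\begin{lemma}\label{lem:lp}
$\OPT\le\LPP\le\LPO$.
\end{lemma}
\begin{proof}
Fix an online policy and a horizon. Let $x_{ij}$ be its expected rate of $(i,j)$ matches, and $n_i$ the time average of the expected number of available type-$i$ agents. These agents abandon at average rate $\mu_in_i$, so \eqref{eq:bal} holds with ``$\le$''. In any $(i,j)$ match, the type-$i$ agent was available when the type-$j$ agent arrived. Poisson arrivals see time averages, which gives \eqref{eq:onl}. Finally, raise $n$ until \eqref{eq:bal} is tight.
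\end{proof}

\section{Labeled Priority Policies}\label{sec:labels}

\begin{definition}[Labeling]
A \emph{labeling} is an ordered set of labels $A=\{1,\dots,K\}$. Each label $a$ belongs to one type and has an entry rate $\alpha_a\ge0$. The entry rates of the labels of type $i$ sum to $\lambda_i$, and an arriving type-$i$ agent receives label $a$ with probability $\alpha_a/\lambda_i$. A label may have a successor $a^+$ of the same type, to which it changes at rate $\nu_a>0$; otherwise $\nu_a=0$. Successors form no cycles. The labeling is \emph{static} if all $\nu_a$ are zero.
\end{definition}

Labels are drawn and changed independently of everything else. We write $\mu_a$ and $r_{ab}$ for the parameters of the underlying types. The steady-state mean number $\rho_a$ of present agents with label $a$ solves
\begin{equation}\label{eq:rho}
(\mu_a+\nu_a)\rho_a=\alpha_a+\sum_{a':\,a'^+=a}\nu_{a'}\rho_{a'}.
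\end{equation}
Since the market starts empty, the mean at any finite time is at most $\rho_a$. We discard labels with $\rho_a=0$.

Given values $v\in\mathbb R^A$, the \emph{score} of a waiting label $a$ for an arriving label $b$ is $r_{ab}-v_a-v_b$. The policy $\pi_v$ matches each arrival to an available agent of highest score if that score is positive, with ties going to the earliest arrival. Otherwise the new agent waits.

\subsection{An Ordered Availability Bound}

Let $N_a$ be the number of available agents with label $a$, and $N_S=\sum_{a\in S}N_a$. For $S\subseteq A$ define
\[
\Delta_a(S)=e^{-\rho(S\cap\{1,\dots,a-1\})}-e^{-\rho(S\cap\{1,\dots,a\})}.
\]

\begin{lemma}\label{lem:avail}
Under $\pi_v$, at every time and for every $S\subseteq A$,
\[\PP(N_S>0)\ge\sum_a\Delta_a(S)\,\E N_a/\rho_a.\]
\end{lemma}
\begin{proof}
We start as in \citet[Lemma~3.3]{anns}. An agent that is available now was not matched on arrival and has never been selected. Removing an unselected candidate does not change the best candidate. By induction over arrivals, deleting this agent from the history therefore changes the status of no other agent.

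The agents, marked with their sojourn times and label paths, form a Poisson process $\Phi$ with some intensity $\Lambda$. The Mecke formula states that $\E\sum_{z\in\Phi}h(z,\Phi\setminus\{z\})=\int\E h(z,\Phi)\Lambda(dz)$ for $h\ge0$ \citep[Theorem~4.1]{last}. Fix a vector $k$. Let $h$ indicate that $z$ is now present with label $a$ and that the market without $z$ has state $k$. If $N=k+\mathbf e_a$, then $h=1$ for each of the $k_a+1$ available agents with label $a$. Hence
\begin{equation}\label{eq:mecke}
(k_a+1)\,\PP(N=k+\mathbf e_a)\le\rho_a\,\PP(N=k).
\end{equation}

Summing \eqref{eq:mecke} over the other coordinates shows that the likelihood ratio of $N_a$ to a Poisson variable of mean $\rho_a$ is nonincreasing. Thus $\E[N_a\mid N_a>0]\le\rho_a/(1-e^{-\rho_a})$, that is,
\[\PP(N_a>0)\ge(1-e^{-\rho_a})\,\E N_a/\rho_a.\]
Next let $a\notin B\subseteq A$. If $k$ vanishes on $B$ and $l$ vanishes off $B$, iterating \eqref{eq:mecke} gives $\PP(N=k+l)\le\PP(N=k)\prod_{b\in B}\rho_b^{l_b}/l_b!$. Summing over $l$ and over $k$ with $k_a>0$ yields
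\[\PP(N_a>0,\ N_B=0)\ge e^{-\rho(B)}\,\PP(N_a>0).\]
Take $B=S\cap\{1,\dots,a-1\}$ and sum over $a\in S$. The events on the left partition $\{N_S>0\}$.
\end{proof}

\subsection{Values and Their Certificate}

Let $S_b(y)=\{a:r_{ab}-v_a-v_b>y\}$, and define
\[
(Lv)_a=\mu_av_a+\nu_a(v_a-v_{a^+}),\qquad
F_a(v)=\frac1{\rho_a}\sum_b\alpha_b\int_0^\infty\Delta_a(S_b(y))\,dy.
\]
The first quantity is the rate at which a waiting agent loses value. The second is the rate at which Lemma~\ref{lem:avail} credits it with score.

\begin{proposition}\label{prop:fp}
For every labeling, the equation $Lv=F(v)$ has a unique solution. This solution is nonnegative and can be computed in polynomial time.
\end{proposition}

The proof is in Appendix~\ref{app:fp}. From now on $v$ denotes this solution, and $\Gamma=\sum_a\alpha_av_a$ is the \emph{certificate} of the labeling.

\begin{proposition}\label{prop:cert}
$V(\pi_v)\ge\Gamma$.
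\end{proposition}
\begin{proof}
Track the reward collected plus the potential $\sum_av_aN_a$. When label $b$ arrives, this sum rises by $v_b+M_b$, where $M_b$ is the highest available score, or zero if no score is positive. Abandonments and label changes lower it at expected rate $\sum_a(Lv)_a\E N_a$. By Lemma~\ref{lem:avail},
\[
\sum_b\alpha_b\E M_b=\sum_b\alpha_b\int_0^\infty\PP(N_{S_b(y)}>0)\,dy\ge\sum_aF_a(v)\,\E N_a.
\]
Since $Lv=F(v)$, the expected sum grows at rate at least $\Gamma$. The expected potential never exceeds $\sum_a\rho_av_a$.
\end{proof}

\subsection{Plans}

\begin{definition}[Plan]
A \emph{plan} for a labeling consists of availabilities $1\ge p_1\ge\dots\ge p_K\ge0$ and match rates $\xi_{ab}\ge0$ such that, for all $a,b\in A$ and $S\subseteq A$,
\begin{align}
\sum_{a'}(\xi_{aa'}+\xi_{a'a})+(\mu_a+\nu_a)\rho_ap_a&\le\alpha_a+\sum_{a':\,a'^+=a}\nu_{a'}\rho_{a'}p_{a'},\tag{P1}\\
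\sum_{a'\in S}\xi_{a'b}&\le\alpha_b\,C(S),\tag{P2}
\end{align}
where $C(S)=\int_0^1\big(1-e^{-\rho(\{a\in S:\,p_a\ge u\})}\big)\,du$. Its \emph{value} is $\sum_{a,b}r_{ab}\xi_{ab}$.
\end{definition}

For a static labeling, (P1) says that label $a$ is matched at rate at most $\alpha_a(1-p_a)$. In our constructions we specify $p$ first and then order the labels by nonincreasing $p_a$.

\begin{proposition}\label{prop:plan}
$\Gamma$ is at least the value of every plan.
\end{proposition}
\begin{proof}
Multiplying (P1) by $v_a\ge0$ and summing gives
\[\sum_{a,b}\xi_{ab}(v_a+v_b)\le\Gamma-\sum_a\rho_ap_a(Lv)_a.\]
Each set $\{a:p_a\ge u\}$ is an initial segment of $A$, so telescoping gives $C(S)=\sum_ap_a\Delta_a(S)$. Applying (P2) to the sets $S_b(y)$, we obtain
\[
\sum_{a,b}\xi_{ab}(r_{ab}-v_a-v_b)^+\le\sum_b\alpha_b\int_0^\infty C(S_b(y))\,dy=\sum_a\rho_ap_aF_a(v).
\]
Add the two inequalities and use $Lv=F(v)$.
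\end{proof}

\begin{corollary}\label{cor:half}
Every static labeling, in any order, has $\Gamma\ge\frac12\OMN$.
\end{corollary}
\begin{proof}
Regard the labels as types. This does not change $\OMN$. If $x$ is optimal for $\LPM$ on the refined instance, then $p\equiv\frac12$ and $\xi=x/2$ form a plan.
\end{proof}

\subsection{Verifying a Plan}

Both of our main constructions start from a continuous description of each type $i$. It consists of a number $\sigma_i>0$, a bounded density $m_i\ge0$ of \emph{levels} $t\in[0,1]$, and availabilities $p_i(t)\in[0,1]$. For a measurable set $T$ of levels, put
\[X_i(T,u)=\frac1{\sigma_i}\int_Tm_i(t)\,\mathbf 1(p_i(t)\ge u)\,dt.\]
The labels $a$ of type $i$ will correspond to disjoint, possibly empty, sets $T_a$ of levels, with
\begin{equation}\label{eq:disc}
\rho_a\ge\rho_i\int_{T_a}m_i,\qquad p_a\ge(1-\eps)p_i(t)\quad\text{for all }t\in T_a.
\end{equation}
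Given $S\subseteq A$, let $T_i$ be the union of the sets $T_a$ over the type-$i$ labels in $S$. Suppose $0\le y_i\le\sigma_i\rho_i$ for all $i$. By \eqref{eq:disc}, the labels in $S$ with $p_a\ge(1-\eps)u$ have total mass at least $\sum_iy_iX_i(T_i,u)$. Therefore
\begin{equation}\label{eq:C}
C(S)\ge(1-\eps)\int_0^1\Big(1-e^{-\sum_iy_iX_i(T_i,u)}\Big)\,du.
\end{equation}
The next lemma bounds the contribution of one type, whose index we omit.

\begin{lemma}\label{lem:sweep}
Let $U$ be absolutely continuous on $[0,1]$ with $U(0)=1$. Suppose that, almost everywhere, $U'=0$ off $T$ and $-U'\le\frac m\sigma(U-1+p)$ on $T$. Then $\int_0^1e^{-X(T,u)}du\le U(1)$.
\end{lemma}
\begin{proof}
Let $H(t)=\int_0^1e^{-X(T\cap[0,t],u)}du$, so that $H(0)=1$ and $H'=0$ almost everywhere off $T$. The integrand is at most one, so for almost every $t\in T$,
\[
-H'(t)=\frac{m(t)}\sigma\int_0^{p(t)}e^{-X(T\cap[0,t],u)}du\ge\frac{m(t)}\sigma\big(H(t)-1+p(t)\big).
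\]
Thus $(H-U)'\le-\frac m\sigma\mathbf 1_T\,(H-U)$, and Gr\"onwall's inequality gives $H\le U$.
\end{proof}

\section{General Markets: Random Labels}\label{sec:general}

Take an optimal solution of $\LPO$, multiply $x$ by $1-\eps$, and raise $n$ to restore \eqref{eq:bal}. Define
\[
q_i=\frac{\sum_jx_{ji}}{\lambda_i},\qquad f_i=\frac{\sum_jx_{ij}}{\lambda_i},\qquad\sigma_i=\frac{\mu_in_i}{\lambda_i},\qquad y_{ij}=\frac{x_{ij}}{\lambda_j}.
\]
The first three are the fractions of type $i$ that are matched on arrival, are matched while waiting, and abandon. We have
\begin{equation}\label{eq:norm}
q_i+f_i+\sigma_i=1,\qquad\sigma_i\ge\eps,\qquad y_{ij}\le\sigma_i\rho_i,\qquad\sum_iy_{ij}=q_j.
\end{equation}

\subsection{Seekers and Levels}

Fix $\theta=0.823$, and let
\[
w(t)=\min\{\theta,e^{-t}\},\qquad W(t)=\int_0^tw,\qquad c=W(1)=\theta(1-\ln\theta)-e^{-1}=0.61544\ldots
\]
Our plan realizes a fraction $c$ of every $x_{ij}$, up to rounding, and spreads it over the levels of the waiting agent with density $w$. For a type with parameters $(q,f,\sigma)$, put
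\[
s=1-q,\qquad\kappa=1-(1-\theta)\sqrt s,\qquad\ell=\frac{1-\kappa}s,\qquad\beta=\frac{cq}\kappa<\frac34.
\]
A fraction $\kappa$ of the type will be \emph{seekers}, each planned to match on arrival with probability $\beta$. The others are protected from such matches. This distinction belongs to the plan only: the policy treats all agents with the same label alike.

The next lemma, proved in Appendix~\ref{app:ineq}, says that $\kappa$ is large enough to make the planned matches and small enough to protect the type.

\begin{lemma}\label{lem:ineq}
For every $q\in[0,1)$:
\begin{enumerate}
\item[(a)] $qW(t)\le\kappa(1-e^{-qt})$ for all $t\ge0$;
\item[(b)] if $\ell<1$, then $e^{\ell-1}\ge\beta+(1-\beta)e^{-\kappa/s}$.
\end{enumerate}
\end{lemma}

Let $\tau=\max\{1-\ell,0\}$. Put $\beta(t)=\beta$ for $t<\tau$ and $\beta(t)=0$ for $t\ge\tau$. By part (b), $e^{-t}-\beta(t)$ is bounded away from zero on $[0,1]$. Define
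\[
m(t)=\frac{s\,e^{-t}}{e^{-t}-\beta(t)},\qquad\delta(t)=\beta(t)+\frac fs\big(e^{-t}-\beta(t)\big),\qquad p(t)=1-\delta(t).
\]
Since $s=f+\sigma$, these functions satisfy
\begin{equation}\label{eq:ident}
m(t)\delta(t)=m(t)\beta(t)+fe^{-t},\qquad\frac{m(t)}\sigma=\frac{e^{-t}}{e^{-t}-\delta(t)},\qquad p(t)\ge\sigma(1-\beta)\ge\frac\eps4.
\end{equation}
The levels above $\tau$ have mass $s\min\{\ell,1\}\le1-\kappa$. If $\tau>0$, part (b) shows that the levels below $\tau$ have mass
\[\int_0^\tau m=s\ln\frac{1-\beta}{e^{\ell-1}-\beta}\le\kappa.\]
We may therefore give each agent level $t$ with density $m(t)$, and call the remaining agents \emph{spare}. The seekers are the agents with level below $\tau$, together with enough spare agents to bring their total mass to exactly $\kappa$.

\subsection{The Plan}

Round $p(t)$ down to a power of $1-\eps$. Agents of the same type with the same rounded value share a label $a$. Let $p_a$ be that value and $T_a$ the corresponding set of levels. The spare agents of each type form one more label, with $p_a=0$ and $T_a=\emptyset$. This static labeling satisfies \eqref{eq:disc}, and by \eqref{eq:ident} it has a bounded number of labels per type.

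Let $k_b$ be the probability that an agent of the type of $b$ is a seeker and has label $b$. For labels $a$ of type $i$ and $b$ of type $j$, set
\[\xi_{ab}=(1-\eps)\,x_{ij}\,\frac{k_b}{\kappa_j}\int_{T_a}w.\]

\begin{lemma}\label{lem:genplan}
$(p,\xi)$ is a plan of value $(1-\eps)^2c\,\LPO$.
\end{lemma}
\begin{proof}
The rates $\xi_{ab}$ for a pair of types $(i,j)$ sum to $(1-\eps)c\,x_{ij}$, which gives the value.

\emph{Condition (P1).} A label $a$ of type $i$ is matched at rate at most $\lambda_if_i\int_{T_a}w$ while waiting, and at most $\lambda_i\beta_ik_a$ on arrival. For the spare label, the total is at most $\alpha_a$. For any other label, $w(t)\le e^{-t}$ and \eqref{eq:ident} bound the total by
\[
\lambda_i\int_{T_a}\big(f_ie^{-t}+m_i(t)\beta_i(t)\big)\,dt=\lambda_i\int_{T_a}m_i\delta_i\le\alpha_a(1-p_a).
\]

\emph{Condition (P2).} Consider one type and a set $T$ of levels, with Lebesgue measure $|T|$. Let $U(t)=e^{-|T\cap[0,t]|}$. Since $U(t)\ge e^{-t}>\delta(t)\ge0$, identity \eqref{eq:ident} gives
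\[\frac m\sigma(U-\delta)=e^{-t}\,\frac{U-\delta}{e^{-t}-\delta}\ge U.\]
Lemma~\ref{lem:sweep} therefore yields $\int_0^1e^{-X(T,u)}du\le e^{-|T|}$.

Now fix $S\subseteq A$ and a label $b$ of type $j$. We may assume $q_j>0$. Put $\bar t=\sum_iy_{ij}|T_i|/q_j$. As $\sum_iy_{ij}\le1$, H\"older's inequality gives
\[
\int_0^1e^{-\sum_iy_{ij}X_i(T_i,u)}du\le\prod_i\Big(\int_0^1e^{-X_i(T_i,u)}du\Big)^{y_{ij}}\le e^{-q_j\bar t}.
\]
By \eqref{eq:C} and \eqref{eq:norm}, $C(S)\ge(1-\eps)(1-e^{-q_j\bar t})$. On the other hand, $w$ is nonincreasing and $W$ is concave, so Lemma~\ref{lem:ineq}(a) gives
\[
\sum_iy_{ij}\int_{T_i}w\le\sum_iy_{ij}W(|T_i|)\le q_jW(\bar t)\le\kappa_j\big(1-e^{-q_j\bar t}\big).
\]
Hence $\sum_{a\in S}\xi_{ab}\le\lambda_jk_b\,C(S)\le\alpha_bC(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Solve $\LPO$, build the labeling above, and compute its values by Proposition~\ref{prop:fp}. Propositions~\ref{prop:cert} and~\ref{prop:plan} and Lemmas~\ref{lem:lp} and~\ref{lem:genplan} give
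\[V(\pi_v)\ge\Gamma\ge(1-\eps)^2c\,\LPO\ge0.615\,\OPT.\]
The labeling is static, so Corollary~\ref{cor:half} gives $\Gamma\ge\frac12\OMN$.
\end{proof}

\section{Stationary Bipartite Markets: Aging Labels}\label{sec:bip}

We build two labelings and use the one with the larger certificate. The first favors types that mostly abandon, and the second favors types that are mostly matched.

Let $(x^*,n^*)$ be optimal for $\LPP$, with $x^*$ supported on $I\times J$. Put $x=(1-\eps)x^*$ and $y_{ij}=x_{ij}/\lambda_j$. For $i\in I$, let $\sigma_i$ be the least positive multiple of $\eps$ that is at least $(1-\eps)n_i^*/\rho_i$. Then
\begin{equation}\label{eq:norm2}
\eps\le\sigma_i\le1-\eps,\qquad y_{ij}\le\sigma_i\rho_i,\qquad\sum_jx_{ij}\le\lambda_i(1-\sigma_i),\qquad\sum_iy_{ij}\le1.
\end{equation}
In both labelings, each $j\in J$ has a single label with $p_j=0$, for which (P1) follows from the last inequality.

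\subsection{One Label per Type}

\begin{lemma}\label{lem:B}
Some static labeling has $\Gamma\ge\sum_{i,j}r_{ij}x_{ij}/(2-\sigma_i)$.
\end{lemma}
\begin{proof}
Use one label per type, with $p_i=1/(2-\sigma_i)$ and $\xi_{ij}=p_ix_{ij}$ for $i\in I$. Condition (P1) holds because $p_i(1-\sigma_i)=1-p_i$. By \eqref{eq:pres},
\[
\sum_{i\in S}p_iy_{ij}=\int_0^1\sum_{i\in S:\,p_i\ge u}y_{ij}\,du\le C(S),
\]
which is (P2). Now apply Proposition~\ref{prop:plan}.
\end{proof}

\subsection{A Chain of Labels per Type}

Define
\[
Z(\sigma)=\sum_{n\ge0}\prod_{l=1}^n\frac1{1+l\sigma},\qquad\gamma(\sigma)=\frac{Z(\sigma)}{1+Z(\sigma)}.
\]
Here $\gamma(\sigma)$ is the probability that a single queue is nonempty when it has arrival rate $1$, service rate $1-\sigma$ and abandonment rate $\sigma$ per agent.

\begin{lemma}\label{lem:A}
Some labeling has $\Gamma\ge(1-\eps)\sum_{i,j}r_{ij}x_{ij}\,(\gamma(\sigma_i)-\eps)$.
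\end{lemma}
\begin{proof}
Fix $i\in I$ and omit its index. Levels have density $m\equiv1$, and $t$ represents the fraction of present agents that are older than the agent. Let
\[
g(t)=\frac{t^{1/\sigma-1}e^{(1-t)/\sigma}}{\sigma\,(1+Z(\sigma))},\qquad G(t)=\int_0^tg,\qquad p(t)=G(t)+\sigma g(t).
\]
Expanding $e^{(1-t)/\sigma}$ in powers of $1-t$ and evaluating the resulting beta integrals gives $G(1)=\gamma(\sigma)$. Hence $p(0)=0$ and $p(1)=1$. Differentiation gives
\begin{equation}\label{eq:age}
t\,p'(t)=(1-\sigma)\,g(t),
\end{equation}
so $p$ is strictly increasing.

\emph{The labeling.} Let $D$ be the least integer with $(1-\eps)^D\le\eps$. For $1\le k\le D+1$ put $t_k=p^{-1}((1-\eps)^{k-1})$, and put $t_{D+2}=0$. These numbers depend only on $\sigma$, which takes one of boundedly many values. All agents enter with label $1$. Label $k\le D$ changes to $k+1$ at rate $\nu_k=\mu_it_{k+1}/(t_k-t_{k+1})$. Equation \eqref{eq:rho} is then solved by $\rho_k=\rho_i(t_k-t_{k+1})$, with
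\[(\mu_i+\nu_k)\rho_k=\lambda_it_k,\qquad\nu_k\rho_k=\lambda_it_{k+1}.\]
For $k\le D$ take $T_k=(t_{k+1},t_k]$ and $p_k=(1-\eps)^k$. For the last label take $T_{D+1}=\emptyset$ and $p_{D+1}=0$. Then \eqref{eq:disc} holds. Set
\[\xi_{kj}=(1-\eps)\,x_{ij}\int_{T_k}g.\]
Since $G(t_{D+1})\le p(t_{D+1})\le\eps$, we have $\sum_k\xi_{kj}\ge(1-\eps)x_{ij}(\gamma(\sigma)-\eps)$.

\emph{Condition (P1).} With $p_0=1$, the condition reads $\sum_j\xi_{kj}\le\lambda_it_k(p_{k-1}-p_k)$. It is trivial for the last label. For $k\le D$, \eqref{eq:norm2} and \eqref{eq:age} give
\[
\sum_j\xi_{kj}\le\lambda_i\int_{T_k}t\,p'(t)\,dt\le\lambda_it_k(p_{k-1}-p_k).
\]

\emph{Condition (P2).} For a set $T$ of levels, let $U(t)=1-\int_{T\cap[0,t]}g\ge1-G(t)$. Then $(U-1+p)/\sigma\ge g$, so Lemma~\ref{lem:sweep} gives $\int_0^1(1-e^{-X(T,u)})\,du\ge\int_Tg$. Combining \eqref{eq:C} with the concavity of $1-e^{-z}$ and $\sum_iy_{ij}\le1$,
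\[
C(S)\ge(1-\eps)\sum_iy_{ij}\int_0^1\big(1-e^{-X_i(T_i,u)}\big)\,du\ge(1-\eps)\sum_iy_{ij}\int_{T_i}g_i=\frac1{\lambda_j}\sum_{a\in S}\xi_{aj}.
\]
Proposition~\ref{prop:plan} completes the proof.
\end{proof}

\subsection{Combining the Two Labelings}

The following inequality is proved in Appendix~\ref{app:mix}.

\begin{lemma}\label{lem:mix}
For all $\sigma\in(0,1]$, $\ \dfrac{0.27}{2-\sigma}+0.73\,\gamma(\sigma)\ge0.681$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Compute the certificates of the labelings in Lemmas~\ref{lem:B} and~\ref{lem:A}, and run the policy with the larger one. That certificate is at least the average of the two with weights $0.27$ and $0.73$. By Proposition~\ref{prop:cert} and Lemmas~\ref{lem:lp} and~\ref{lem:mix},
\[V(\pi)\ge(1-\eps)^2(0.681-\eps)\,\LPP\ge0.68\,\OPT.\]
The first labeling is static, so the larger certificate is also at least $\frac12\OMN$ by Corollary~\ref{cor:half}.
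\end{proof}

\section{Conclusion}

\noindent\textbf{Summary.} One half is the limit of static priorities against both benchmarks. Random labels keep the optimal guarantee against the omniscient benchmark and raise the guarantee against the optimal online policy to $0.615$. In stationary bipartite markets, labels that change with age raise it to $0.68$.

\medskip\noindent\textbf{Future directions.} The main question left open is whether $1-1/e$ is attainable in general markets. This would be best possible relative to $\LPO$, as observed by \citet{amani}: with one waiting type having $\rho_i=1$ and a very rare partner type $j$, the program earns nearly $r_{ij}\lambda_j$, while \eqref{eq:pres} limits every policy to $(1-1/e)r_{ij}\lambda_j$. Our general construction uses neither aging nor the constraints \eqref{eq:pres}. Both help in the bipartite case, but we have not been able to combine them with protection from matches on arrival. The exact polynomial-time approximation threshold is open in both settings.

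\appendix

\section{Further Related Work}

\noindent\textbf{Online benchmarks.} For finite-horizon Bayesian bipartite matching, \citet{ppsw} first beat one half of the optimal online policy, and \citet{bdm} and \citet{pivotal} improved the ratio. Those analyses control the correlations among offline vertices that are present from the start. In our model an agent joins the pool only if it finds no partner, and this can make availabilities positively correlated. Lemma~\ref{lem:avail} needs no assumption on the sign of these correlations.

\medskip\noindent\textbf{Other policies with abandonment.} \citet{aouad} and \citet{amani} compare the pool with independent queues. They reach general markets by randomly splitting agents into waiting and arriving roles, at the cost of a factor of four. Our seekers also come from a random split, but a seeker who finds no partner can still wait. \citet{he} show that a longest-queue policy is nearly optimal as the market grows, whereas our bounds hold at every scale.

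\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:fp}}\label{app:fp}

We adapt the argument of \citet[Proposition~5.4]{anns} to ordered marginal contributions and changing labels. Let $Q_a(v)=\rho_a\big((Lv)_a-F_a(v)\big)$. This map is continuous and piecewise affine, and it can be evaluated by sorting scores. We claim that, for $h=v-v'$,
\begin{equation}\label{eq:mono}
\langle Q(v)-Q(v'),h\rangle\ge\tfrac12\sum_a\mu_a\rho_ah_a^2.
\end{equation}

For the linear part, the inequality $2h_ah_{a^+}\le h_a^2+h_{a^+}^2$ and \eqref{eq:rho} give
\begin{equation}\label{eq:Lpart}
\sum_a\rho_ah_a(Lh)_a\ge\tfrac12\sum_a(\mu_a\rho_a+\alpha_a)h_a^2.
\end{equation}

For the other part, fix an arriving label $b$ and let $u_a=r_{ab}-v_a-v_b$. Draw independent Poisson populations with means $\rho_a$. Let $E_a(u)$ be the expected maximum of zero and the scores of the labels among $1,\dots,a$ that appear. Then
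\[\int_0^\infty\Delta_a(S_b(y))\,dy=E_a(u)-E_{a-1}(u).\]
Where the scores are distinct and nonzero, $\partial E_a/\partial u_k$ is the probability $P_{ka}$ that this maximum is positive and attained by label $k$. The Jacobian $B_{ak}=P_{ka}-P_{k,a-1}$ has three properties:
\begin{itemize}
\item its off-diagonal entries are nonpositive, because an added label can only displace others;
\item its column sums are $P_{kK}\ge0$;
\item its row sums $R_a$ are the increments of the probability of a positive maximum, so $R_a\ge0$ and $\sum_aR_a\le1$.
\end{itemize}
Using $2h_ah_k\le h_a^2+h_k^2$ on the off-diagonal entries, we get $h^\top Bh\ge\frac12\sum_aR_ah_a^2$. Moving $v$ in direction $h$ changes $u_k$ at rate $-(h_k+h_b)$. Hence $\sum_ah_a(E_a-E_{a-1})$ changes at rate
\[
-h^\top Bh-h_b\sum_aR_ah_a\le-\tfrac12\sum_aR_ah_a^2+\tfrac12\sum_aR_a(h_a^2+h_b^2)\le\tfrac12h_b^2.
\]
Multiply by $\alpha_b$, sum over $b$, and integrate along the segment from $v'$ to $v$. For generic endpoints, and then for all endpoints by continuity,
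\[\sum_a\rho_ah_a\big(F_a(v)-F_a(v')\big)\le\tfrac12\sum_b\alpha_bh_b^2.\]
Together with \eqref{eq:Lpart}, this proves \eqref{eq:mono}.

Let $\eta=\frac12\min_a\mu_a\rho_a$. Since $|B_{ak}|\le1$, the map $Q$ has a Lipschitz constant $M>\eta$ of polynomial encoding length. By \eqref{eq:mono}, $v\mapsto v-(\eta/M^2)Q(v)$ is a Euclidean contraction with factor $\sqrt{1-\eta^2/M^2}$. Thus $Q$ has a unique zero $v$. It satisfies $(\mu_a+\nu_a)v_a=F_a(v)+\nu_av_{a^+}$ with $F_a(v)\ge0$, so $v\ge0$ by backward induction along successors.

The contraction maps a ball about the origin, whose radius has polynomial encoding length, into itself. For a Euclidean contraction with factor $\chi$ on a ball of radius $R$, the ellipsoid algorithm of \citet{sikorski} finds the fixed point to accuracy $\zeta$ in time polynomial in the dimension and $\log(R/(\zeta(1-\chi)))$. Finally, $v$ lies in the closure of a full-dimensional affine piece of $Q$, and the matrix of that piece is nonsingular by \eqref{eq:mono}. The coordinates of $v$ therefore have polynomial encoding length, and continued fractions recover them from a sufficiently close approximation \citep{gls}.\qed

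\subsection{Proof of Lemma~\ref{lem:ineq}}\label{app:ineq}

Both parts are immediate for $q=0$, so assume $0<q<1$.

\medskip\noindent\emph{Part (a).} Let $t_0=-\ln\theta$ and $d=1-\theta+\theta\ln\theta$. Then $W(t)=\theta t$ on $[0,t_0]$, and $W(t)=1-d-e^{-t}$ for $t\ge t_0$. The function
\[t\longmapsto\frac\kappa q(1-e^{-qt})-(1-d-e^{-t})\]
has derivative $e^{-t}(\kappa e^{st}-1)$. It is minimized where $e^{-st}=\kappa$, with minimum $d-(q-\kappa+s\kappa^{1/s})/q$.

The function $z\mapsto q-z+sz^{1/s}$ and its derivative vanish at $z=1$. On $(0,1]$ its second derivative is $(q/s)z^{1/s-2}\le q/(sz)$. Taylor's formula and the substitution $z=1-u\sqrt s$ give
\[
\frac{q-\kappa+s\kappa^{1/s}}q\le\frac1s\int_\kappa^1\frac{z-\kappa}z\,dz=\int_0^{1-\theta}\frac{1-\theta-u}{1-u\sqrt s}\,du\le\int_0^{1-\theta}\frac{1-\theta-u}{1-u}\,du=d.
\]
This proves (a) for $t\ge t_0$. On $[0,t_0]$ the left side of (a) is linear and the right side is concave, and the inequality holds at both ends.

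\medskip\noindent\emph{Part (b).} Multiplying by $e^{\kappa/s}$ turns the claim into $e^{q/s}-1\ge\beta(e^{\kappa/s}-1)$. With $\varphi(z)=(e^z-1)/z$, this is $\varphi(q/s)\ge c\,\varphi(\kappa/s)$. Equivalently,
\begin{equation}\label{eq:psi}
\int_{q/s}^{\kappa/s}\psi\le\ln\frac1c=0.4854\ldots,\qquad\text{where }\ \psi(z)=(\ln\varphi)'(z)=\frac1{1-e^{-z}}-\frac1z.
\end{equation}
The function $\psi$ is concave on $(0,\infty)$: the condition $\psi''(2z)\le0$ is Lazarevi\'c's classical inequality $\cosh z\le(\sinh z/z)^3$. Since $\psi(3)=0.71906\ldots$ and $\psi'(3)=0.05597\ldots$, the tangent at $3$ gives $\psi(z)\le0.552+0.056z$ for $z>0$.

The interval in \eqref{eq:psi} has length $1-\ell$ and midpoint $1/s-(1+\ell)/2$. Also $1/s=\ell^2/0.177^2$, and $0.177\le\ell<1$. The integral is therefore at most
\[(1-\ell)\big(0.524-0.028\,\ell+1.7875\,\ell^2\big).\]
This cubic equals $0.473\ldots$ at $\ell=0.177$ and $0$ at $\ell=1$. Its only local maximum is at $\ell=0.4466\ldots$, with value $0.4803\ldots$. Hence \eqref{eq:psi} holds.\qed

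\subsection{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

The claim is equivalent to
\[1+Z(\sigma)\ge R(\sigma):=\frac{0.73\,(2-\sigma)}{0.27+0.049\,(2-\sigma)}.\]
The function $R$ is concave on $[0,1]$, with $R(\frac12)=3.1877\ldots$ and $R'(\frac12)=-1.6704\ldots$.

Let $Z_8\le Z$ be the sum of the terms of $Z$ with $n\le8$. Each term is a product of log-convex functions, so $Z_8$ is convex. At $\sigma=\frac12$ the terms are
\[1,\ \tfrac23,\ \tfrac13,\ \tfrac2{15},\ \tfrac2{45},\ \tfrac4{315},\ \tfrac1{315},\ \tfrac2{2835},\ \tfrac2{14175},\]
and the $n$th term has logarithmic derivative $-\sum_{l\le n}2l/(2+l)$. This gives $1+Z_8(\frac12)=3.1944\ldots$ and $Z_8'(\frac12)=-1.6705\ldots$.

At $\frac12$ the values differ by more than $0.006$ and the slopes by less than $0.001$. So on $[0,1]$ the tangent to $1+Z_8$ lies above the tangent to $R$, and the claim follows from convexity and concavity.\qed

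\section{An Example: Static Priorities Stop at One Half}

A static priority policy, in the sense of \citet{anns}, gives each type a fixed ranked list of acceptable types. Each arrival is matched to the first available type on its list, and waits if there is none.

\begin{proposition}\label{prop:static}
For every $\zeta\in(0,\frac12]$ there is a stationary bipartite instance in which $\OPT\ge2-6\zeta$ and every static priority policy earns at most $1+3\zeta$.
\end{proposition}
\begin{proof}
Take three types with
\[(\lambda_1,\mu_1)=(1,\zeta),\qquad(\lambda_2,\mu_2)=(\zeta^{-1},\zeta^{-2}),\qquad(\lambda_3,\mu_3)=(\zeta,1).\]
Let $r_{12}=1$ and $r_{13}=1/\zeta$, and let all other rewards be zero.

If type $2$ does not accept type $1$, a static priority policy earns at most $\lambda_3r_{13}=1$. Suppose it does. An agent of type $2$ or $3$ is present with probability at most $2\zeta$. In steady state, $(1,2)$ matches therefore occur at rate at least $\zeta^{-1}(\PP(N_1>0)-2\zeta)$. This rate is at most $\lambda_1=1$, so $\PP(N_1>0)\le3\zeta$ and the reward is at most $1+3\zeta$.

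Now consider the online policy that serves an arriving type $3$ when $N_1\ge1$ and an arriving type $2$ when $N_1\ge2$. The birth--death equations give $\PP(N_1=0)\le2\zeta$, and $\PP(N_1=k+1)\le\zeta\,\PP(N_1=k)$ for $k\ge1$. Hence $\E N_1\le3$. Matches with type $3$ earn at least $1-2\zeta$. Matches with type $2$ occur at rate at least $1-\zeta\,\E N_1-\zeta\ge1-4\zeta$.
\end{proof}

\end{document}
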